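\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\QQq}{\mathrm{QQq}}
\newcommand{\QQb}{\mathrm{Q\bar Q}}
\begin{document}

\title{Exact melting line and large-distance potential of the doubly heavy baryon at finite temperature and chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve analytically the melting problem for the doubly heavy baryon $\QQq$ in the effective string model at finite temperature and chemical potential. The melting line, so far known only numerically, is the zero set of an explicit function that contains no integrals. We prove that it meets every ray of the $T-\mu$ plane exactly once, strictly before the $\QQb$ line. The baryon melts only after its vertex has passed through the dynamic wall. The screening distance diverges logarithmically at the $\QQq$ line, whereas that of $\QQb$ diverges with exponent $1/4$. We also show that the M-shaped string used so far at large separation is not the configuration of lowest energy. A smooth string with an off-center vertex lies below it, and its energy is exactly the $\QQb$ potential plus a constant.
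\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The static potential of two heavy quarks accompanied by a light quark is the basic input for potential models of doubly heavy baryons. It has been measured on the lattice in the vacuum~\cite{Yamamoto}. At finite baryon density the sign problem obstructs such calculations, and one turns to models.

In gauge/gravity duality a static potential is the energy of a string hanging from the boundary~\cite{Maldacena,Rey}, and a baryon contains a wrapped brane on which strings end~\cite{Witten}. A string confines when its local tension has a minimum in the bulk~\cite{Kinar}, called the dynamic wall. In the deformed $\mathrm{AdS}_5$ model~\cite{AZ1} the wall disappears on a line in the $T-\mu$ plane, which is the melting line of $\QQb$~\cite{AZ2,Colangelo,AndreevMedium}.

Andreev~\cite{AndreevQQq} described $\QQq$ in this model by three mirror-symmetric configurations, the last of which is M-shaped. He also examined an off-center configuration in which the light quark hangs on a third string. Chen et al.~\cite{Chen} introduced temperature. They regarded the wall as impassable and set nonsymmetric configurations aside as energetically unfavorable. Yu et al.~\cite{Yu} added a chemical potential. They found numerically that the $\QQq$ melting line lies below the $\QQb$ line and that $\QQq$ has the shorter screening distance. Later studies of moving baryons~\cite{Liu1,Liu2} use the same three configurations and are also numerical. We know of no formula for the $\QQq$ melting line, and of no earlier result on how the screening distance behaves near it.

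In this paper we obtain the following results, for all ratios $\mu/T$ and for a range of parameters containing those of Refs.~\cite{AndreevQQq,Chen,Yu}.
\begin{enumerate}
\item The melting line is given exactly by Eq.~(\ref{criterion}), and it lies strictly inside the $\QQb$ line. Just below it the baryon is held by locally stable strings that cross the wall.
\item The screening distances of $\QQq$ and $\QQb$ obey different critical laws, Eqs.~(\ref{loglaw}) and (\ref{powerlaw}).
\item Wherever the M-shaped string exists, it is undercut by a configuration whose energy is given by Eq.~(\ref{identity}). This holds in the vacuum too.
\end{enumerate}
Section~\ref{sec:setup} classifies the configurations and proves the inequalities we need. Section~\ref{sec:results} treats the potential, string breaking and melting. Section~\ref{sec:summary} is a summary.

\section{The Setup}\label{sec:setup}

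We use the model of Ref.~\cite{Yu}, with metric
\begin{equation}
ds^2=e^{sr^2}\frac{R^2}{r^2}\left(f\,dt^2+d\vec x^{\,2}+f^{-1}dr^2\right)+e^{-sr^2}g^{(5)}_{ab}d\omega^ad\omega^b .
\end{equation}
Let $r_h$ be the horizon, and put $v=sr^2$, $h=sr_h^2$, $y=v/h$ and $\lambda=\mu^2r_h^2\in[0,2]$. Then
\begin{equation}\label{Tmu}
f=1-(1+\lambda)y^2+\lambda y^3,\quad A_0=\mu(1-y),\quad
T=\frac{2-\lambda}{2\pi}\sqrt{\frac sh},\quad \mu=\sqrt{\frac{\lambda s}{h}} .
\end{equation}
Fixing $\lambda$ selects a ray of the $T-\mu$ plane, and $h$ decreases outward along it.

A static string $\Gamma$ has energy $gN[\Gamma]$, where
\begin{equation}
N[\Gamma]=\int_\Gamma\sqrt{\sigma^2dx^2+w^2dr^2},\qquad w=\frac{e^v}{r^2},\qquad \sigma=w\sqrt f .
\end{equation}
The usual boundary divergence is subtracted. The baryon vertex and the light quark have energies $gV$ and $gV_q$, with
\begin{equation}
V=3k\,\frac{e^{-2v}}{r}\sqrt f,\qquad V_q=n\,\frac{e^{v/2}}{r}\sqrt f-\frac{A_0}{3g}.
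\end{equation}
Each heavy quark adds $c-\mu/3$, and a heavy antiquark adds $c+\mu/3$, where $c$ is a normalization constant. We assume
\begin{equation}\label{range}
3\le n\le3.6,\qquad -\tfrac13\le k<0,\qquad gn\ge\tfrac8{15}.
\end{equation}
The standard values $g=0.176$, $n=3.057$, $k=-\frac14e^{1/4}$~\cite{AndreevQQq,Chen} satisfy these conditions. The combinations $\beta=-3k/n$ and $\gamma=2/(3gn)$ then obey $\beta\le\frac13$ and $\gamma\le\frac54$. A prime will denote $\partial_r$, and a dot $v\partial_v$, both at fixed $h$ and $\lambda$.

\subsection{The dynamic wall}

Define $X=(1+\lambda)y^2/f$, $Y=\lambda y^3/f$ and $\phi=-\dot f/(2f)=X-\frac32Y>0$. Direct calculation gives
\begin{equation}\label{flow}
\frac1f=1+\phi+\frac Y2,\qquad \dot Y=(3+2\phi)Y,\qquad \dot\phi=2\phi+2\phi^2-\frac32Y .
\end{equation}
Since $4(1+\lambda)^3-27\lambda^2=(\lambda-2)^2(4\lambda+1)\ge0$, we have $27Y^2/f\le4X^3$. In terms of $\phi$ this reads $27Y^2\le4\phi^3+18\phi^2Y$, so
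\begin{equation}\label{Ybound}
Y\le\frac{\phi^2}{3}\left(1+\sqrt{1+\frac4{3\phi}}\right)\le\frac23\phi^2+\frac29\phi .
\end{equation}
It follows that
\begin{equation}\label{phibound}
\phi^2+\tfrac53\phi\le\dot\phi\le2\phi(1+\phi),\qquad \gamma\sqrt Y\le0.511\left(2\phi+\tfrac13\right).
\end{equation}
In particular, $\phi$ and $\phi/v$ increase with $r$. These bounds are what allow us to treat all chemical potentials at once.

The slope of the tension is
\begin{equation}
\dot\sigma/\sigma=-\delta,\qquad \delta=1+\phi-v .
\end{equation}
The roots $y_i$ of $f$ are real and lie outside $[0,1)$. Hence $\phi=\frac12\sum_iy/(y_i-y)$ has $\partial_y^2\phi=\sum_iy_i/(y_i-y)^3>0$. So $\delta$ is strictly convex in $y$, equals 1 at the boundary, and diverges at the horizon. Put
\begin{equation}
H(y)=\frac{1+\phi}{y},\qquad h_c=\min_{0<y<1}H=H(y_c).
\end{equation}
For $h<h_c$ the tension decreases all the way to the horizon. For $h>h_c$ it has a local minimum $\sigma_w$ at the wall $r_w$, followed by a local maximum at the barrier $r_b$. The two merge on the $\QQb$ melting line $h=h_c$.

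At the wall $\dot\phi\le v=1+\phi$, which forces $\phi<1$ by Eq.~(\ref{phibound}). At the barrier $\dot\phi\ge1+\phi$. Therefore
\begin{equation}\label{regions}
\phi\le v/2\ \ \text{for } r\le r_w,\qquad \phi\ge\tfrac12,\ v\ge\tfrac32\ \ \text{for } r\ge r_b .
\end{equation}
The vacuum corresponds to $\phi=Y=0$ and $r_w=1/\sqrt s$.

\subsection{Strings}

Let $\theta$ be the local angle between a string and the $x$ direction, so that $\tan\theta=(dr/dx)/\sqrt f$. We take $\theta>0$ while the string runs away from its heavy quark into the bulk. The horizontal tension $P=\sigma\cos\theta$ is conserved, and the string can turn back only where $\sigma=P$. Before turning, it reaches the depth $\rho$ over the horizontal distance
\begin{equation}\label{ell}
\ell(\rho,P)=\int_0^\rho\frac{P\,dr}{\sqrt f\sqrt{\sigma^2-P^2}} .
\end{equation}
The $\QQb$ string with turning point $r_0$ has $L_{\QQb}=2\ell(r_0,\sigma(r_0))$.

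Two general facts will be used. First, differentiating $\cos\theta=P/\sigma$ gives
\begin{equation}\label{dx}
|dx|=\frac{r\,|d\theta|}{2|\delta|\sqrt f}.
\end{equation}
The product $\delta\sqrt f$ stays away from zero near the horizon, even for $\lambda=2$. Thus the part of a string lying away from the zeros of $\delta$ has a horizontal extent bounded independently of $P$.

Second, consider any curve that joins two boundary points a distance $L$ apart, reaches the depth $\rho$, and has $\sigma\ge P$ all along it. The Cauchy--Schwarz inequality gives the standard Hamilton--Jacobi bound
\begin{equation}\label{HJ}
N[\Gamma]\ge PL+2\int_0^\rho w\sqrt{1-P^2/\sigma^2}\,dr .
\end{equation}
Equality holds for two strings of tension $P$ that descend to meet at the depth $\rho$.

\subsection{Small $L$}

In units of $gw$, the forces pulling the light quark and the vertex toward the horizon are
\begin{equation}
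a=-\frac{V_q'}{w}=n\sqrt f\,e^{-v/2}(D-C),\qquad b=-\frac{V'}{w}=-n\sqrt f\,e^{-v/2}B,
\end{equation}
where
\begin{equation}
D=1-v+2\phi,\qquad B=\beta e^{-5v/2}(1+4v+2\phi),\qquad C=\gamma\sqrt Ye^{-v/2}.
\end{equation}
At small $L$ the light quark hangs on a vertical string and rests at $r_q$, the first root of $a=1$. The vertex is at $r_v<r_q$, and a symmetric configuration has $2\sin\theta=1+b$ there.

For $r_w\le r\le r_b$ we have $v\ge1+\phi$, $D\le\phi$ and $f\le1/(1+\phi)$. Hence
\begin{equation}\label{abound}
a\le n\,\frac{\phi\,e^{-(1+\phi)/2}}{\sqrt{1+\phi}}<0.273\,n<1\qquad(r_w\le r\le r_b),
\end{equation}
the maximum over $\phi$ being at $\sqrt2$. Since $a(0)=n$, the root $r_q$ exists and $r_q<r_w$ whenever there is a wall.

For $r\le r_w$, Eq.~(\ref{regions}) gives
\begin{equation}\label{bbound}
|b|\le(1+5v)e^{-3v}<1.12,\qquad |b|<1\ \ \text{if } v\ge\tfrac13 .
\end{equation}
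If a symmetric configuration of this type has $\theta\le0$ at the vertex, then $v<\frac13$ and $|\sin\theta|<0.06$ there. In that case $\sigma(r_v)\ge3e^{-2/3}\sigma|_{v=1}\ge1.54\,\sigma_w$, so $P>1.5\,\sigma_w$. If instead $\theta>0$, the strings stay in $r\le r_q$. In both cases they keep away from the wall. By Eq.~(\ref{dx}), these configurations have bounded $L$.

\subsection{Intermediate and large $L$}

For $r_v\ge r_q$ the light quark sits on the vertex, and we call the configuration \emph{merged}. Pulling the quark off costs energy if $|a|<1$. The two remaining strings form one curve $\Gamma$, and
\begin{equation}\label{energy}
E_{\QQq}=gN[\Gamma]+gU(r_v)-\tfrac23\mu+2c,\qquad U=V+V_q .
\end{equation}
Define the reduced force on the merged vertex by
\begin{equation}\label{F}
F=-\frac{U'}{2w}=\frac{a+b}{2}=\frac n2\sqrt f\,e^{-v/2}G,\qquad G=D-B-C .
\end{equation}
Without assuming any symmetry, force balance reads $\cos\theta_1=\cos\theta_2$ and $\sin\theta_1+\sin\theta_2=2F$. There are two kinds of solutions.

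In a \emph{symmetric} solution, $\theta_1=\theta_2$ and
\begin{equation}\label{sym}
\sin\theta=F(r_v),\qquad P^2=\sigma(r_v)^2\left[1-F(r_v)^2\right].
\end{equation}
For $F>0$ this is the second configuration of Ref.~\cite{Yu}, with $L=2\ell(r_v,P)$. For $F<0$ it is the third, M-shaped one.

In a \emph{smooth} solution, $\theta_1=-\theta_2$ and $F(r_v)=0$. The curve $\Gamma$ is then a $\QQb$ string that carries the vertex on one of its flanks.

\subsection{Properties of the force}

The following four properties hold for $0\le\beta\le\frac13$ and $0\le\gamma\le\frac54$.
\begin{enumerate}
\item[(a)] If $\delta\ge0$ and $\phi\ge0.3$, then $F>0$.
\item[(b)] If $\delta\ge0$ and $F=0$, then $\dot F<0$.
\item[(c)] If $\delta\ge0$ and $v\ge\frac32$, then $\dot F>0$.
\item[(d)] If $F\ge0$, and either $v\ge1$ or $h\ge\frac95$, then $\partial_hF<0$ at fixed $y$ and $\lambda$.
\end{enumerate}
In proving them we use
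\begin{equation}\label{Gdot}
\dot G=2\dot\phi-v+\beta e^{-5v/2}\left[v\left(10v+5\phi-\tfrac32\right)-2\dot\phi\right]-C\left(\tfrac32+\phi-\tfrac v2\right).
\end{equation}

\emph{Proof of (a).} For $\phi\ge0.3$, Eq.~(\ref{Ybound}) gives $Y\le\frac{10}9\phi^2$. Therefore
\begin{equation}
G\ge G_0(v,\phi)=1-v+2\phi-\tfrac13(1+4v+2\phi)e^{-5v/2}-1.32\,\phi\,e^{-v/2}.
\end{equation}
This increases with $\phi$, and $\phi\ge\max(0.3,v-1)$. The function $G_0(v,0.3)$ decreases, since its derivative is $-1+\frac{10}3ve^{-5v/2}+0.198e^{-v/2}<0$. The function
\[
G_0(v,v-1)=(v-1)\left(1-1.32e^{-v/2}\right)-\tfrac13(6v-1)e^{-5v/2}
\]
increases for $v\ge1.3$. Hence $G\ge G_0(1.3,0.3)>0.3-0.088-0.207>0$.

\emph{Proof of (b).} By (a), $\phi<0.3$. Also $\frac32+\phi-\frac v2\ge1$, because $v\le1+\phi$. Equations~(\ref{flow}) and (\ref{Gdot}) then give
\begin{equation}
-\dot G\ge v-4\phi-4\phi^2+3Y+C-\tfrac{10}3v^2e^{-5v/2}.
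\end{equation}
The arithmetic--geometric mean inequality gives $3Y\ge2C-\frac{25}{48}e^{-v}$. The condition $G=0$ gives $C\ge D-\frac13(1.6+4v)e^{-5v/2}$. Thus
\begin{equation}\label{J}
\begin{gathered}
-\dot G\ge3-2v+2\phi-4\phi^2-J(v),\\
J(v)=\tfrac{25}{48}e^{-v}+\left(\tfrac{10}3v^2+4v+1.6\right)e^{-5v/2}.
\end{gathered}
\end{equation}
Here
\[
-\partial_vJ=\tfrac{25}{48}e^{-v}+\left(\tfrac{25}3v^2+\tfrac{10}3v\right)e^{-5v/2}<0.53+0.73+0.50<2 .
\]
So the bound (\ref{J}) is smallest at $v=1+\phi$, where it equals $1-4\phi^2-J(1+\phi)$. This is concave in $\phi$, since $-\partial_vJ$ decreases for $v\ge1$. It is positive at $\phi=0$ and at $\phi=0.3$, because $J(1)<0.93$ and $J(1.3)<0.63$. Hence $\dot G<0$.

\emph{Proof of (c).} The sign of $\dot F$ is that of $\dot G-(\phi+\frac v2)G$. Put $Z=2\dot\phi-2\phi^2-\frac{10}3\phi$, which is nonnegative by Eq.~(\ref{phibound}). Then
\begin{equation}
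\begin{aligned}
\dot G-\left(\phi+\tfrac v2\right)G={}&\left[\tfrac73\phi+\tfrac12v(v-3)\right]+Z\left(1-\beta e^{-5v/2}\right)+C\left(v-\tfrac32\right)\\
&+\beta e^{-5v/2}\left[12v^2-v+\left(10v-\tfrac73\right)\phi\right].
\end{aligned}
\end{equation}
Since $\phi\ge v-1\ge\frac12$, the first bracket is at least $\frac76-\frac98>0$. The other terms are nonnegative.

\emph{Proof of (d).} At fixed $y$ and $\lambda$, only $v=hy$ varies. The sign of $\partial_hF$ is that of
\begin{equation}
K=-1-\tfrac12G+\beta e^{-5v/2}\left(10v+5\phi-\tfrac32\right)+\tfrac12C .
\end{equation}
Let $v\ge1$. We have $D\ge G\ge0$, and $C\le0.511(D+v)e^{-v/2}$ by Eq.~(\ref{phibound}). Eliminating $\phi$ in favor of $D$,
\begin{equation}
\begin{aligned}
K&=-1-\tfrac12D+\beta e^{-5v/2}(15v-4+3D)+C\\
&\le(-1+0.31+0.38)+(-0.5+0.09+0.31)D<0 .
\end{aligned}
\end{equation}
Now let $v\le1$ and $h\ge\frac95$, so that $y\le\frac59$. The inequality $\phi\le1$ is equivalent to $4(1+\lambda)y^2-5\lambda y^3\le2$, which holds at $y=\frac59$ for all $\lambda\le2$. As $\phi/y$ increases, $\phi\le\frac95y\le v$. Then
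\begin{equation}
K\le-1+\max_v\left[\left(5v-\tfrac12\right)e^{-5v/2}\right]+0.256\left(2v+\tfrac13\right)e^{-v/2}<-1+0.58+0.37<0 .
\end{equation}

These properties fix the sign of $F$. Note that $F(0)=(n+3k)/2>0$.
\begin{itemize}
\item For $h\le h_c$, $F>0$ everywhere. Indeed, $F$ is positive near the horizon by (a), and it cannot cross zero upward by (b).
\item For $h>h_c$, property (b) shows that $F$ has no zero in $(0,r_w]$ if $F(r_w)>0$, and exactly one otherwise.
\item For $h\ge h_c$, $F$ is positive and increasing on $[r_b,r_h)$, by (a), (c) and Eq.~(\ref{regions}).
\end{itemize}

\section{Results and Discussion}\label{sec:results}

\subsection{The potential at large separation}\label{sec:large}

Suppose that $F(r_w)<0$. This is the condition for an M-shaped configuration to exist in front of the wall. It holds in the vacuum and for all large $h$, because $G(r_w)\to-5\beta e^{-5/2}$ as $h\to\infty$. Let $r_*$ be the zero of $F$ in $(0,r_w)$. Since $U'=-2wF$, it is the unique minimum of $U$ on $(0,r_w]$.

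The light quark is bound to the vertex at $r_*$. To see this, note that for $v\le\frac13$ Eq.~(\ref{phibound}) gives
\[
G\ge\tfrac23-\tfrac13(1+4v)e^{-5v/2}-0.171>0 .
\]
So $sr_*^2>\frac13$, and $a(r_*)=|b(r_*)|<1$ by Eq.~(\ref{bbound}). In particular $r_*>r_q$.

Next, $L_{\QQb}(r_0)$ increases from 0 to $\infty$ on $(0,r_w)$. Indeed, put $r=r_0u$ in Eq.~(\ref{ell}). Both $f(r_0u)$ and
\[
\ln\frac{\sigma(r_0u)}{\sigma(r_0)}=2\int_u^1\delta(r_0u_1)\frac{du_1}{u_1}
\]
decrease with $r_0$, since $\delta$ decreases in front of the wall. The integral diverges logarithmically as $r_0\to r_w$.

Now take any curve in $r\le r_w$ that joins the heavy quarks. Apply Eq.~(\ref{HJ}) with $\rho$ its greatest depth and $P=\sigma(\rho)$. The right side has derivative $\sigma'(\rho)[L-L_{\QQb}(\rho)]$ with respect to $\rho$. It is therefore smallest when $L_{\QQb}(\rho)=L$. This shows that the $\QQb$ string minimizes $N$.

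For $L>L_*=L_{\QQb}(r_*)$ this string passes through the depth $r_*$ twice. Placing the vertex at either point minimizes both variable terms of Eq.~(\ref{energy}) at once. Hence the lowest energy of a merged configuration in $r\le r_w$ is
\begin{equation}\label{identity}
E_{\QQq}(L)=E_{\QQb}(L)+gU(r_*)-\tfrac23\mu\qquad(L\ge L_*).
\end{equation}
An M-shaped configuration has $F(r_v)<0$, so $U(r_v)>U(r_*)$ and its energy is strictly higher.

The length $L_*$ is where the second configuration ends, about $0.7$ fm in the vacuum for the nearby parameters of Ref.~\cite{Liu2}. Beyond it the mirror symmetry is broken spontaneously, and the force between the heavy quarks equals the $\QQb$ force exactly. Our smooth solution is a relative of the off-center configuration of Ref.~\cite{AndreevQQq}, which has a third string and a vertex much closer to the boundary.

The gain in energy is small. In the vacuum $sr_*^2\approx0.83$, and the M-shaped vertex tends to $r_\infty$ with $sr_\infty^2\approx0.93$. As $L\to\infty$ the gain approaches
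\[
g\left[U(r_\infty)-U(r_*)\right]+2g\int_{r_\infty}^{r_w}\sqrt{w^2-\sigma_w^2}\,dr,
\]
which a linear approximation of the forces puts at about 2 MeV.

\subsection{String breaking}

The breaking distance $L_c$ is defined by $E_{\QQq}(L_c)=E_{\mathrm{Qqq}}+E_{\mathrm{Q\bar q}}$. When $L_c>L_*$, Eq.~(\ref{identity}) turns this into an equation for the $\QQb$ potential alone.

The initial dependence on $\mu$ can be found exactly, along any branch of stationary configurations that is smooth in $\mu$. At fixed $T>0$, both $r_h$ and $f$ are even in $\mu$. To first order, therefore, only the couplings to $A_0$ change the energies. Before the decay there is a light quark at $r_v$. After it there are two light quarks and an antiquark at $r_q$. So at $\mu=0$,
\[
\partial_\mu E_{\QQq}=-1+\frac{r_v^2}{3r_h^2},\qquad \partial_\mu\left(E_{\mathrm{Qqq}}+E_{\mathrm{Q\bar q}}\right)=-1+\frac{r_q^2}{3r_h^2}.
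\]
Using $\partial_LE_{\QQq}=gP$, we obtain
\begin{equation}
\left.\frac{\partial L_c}{\partial\mu}\right|_{\mu=0}=-\frac{\pi^2T^2}{3gP}\left(r_v^2-r_q^2\right).
\end{equation}
This is negative when the string breaks in a merged configuration with $r_v>r_q$. The slight growth of $L_c$ with $\mu$ reported in Ref.~\cite{Yu} can thus set in only after an initial decrease.

\subsection{String melting}

As in Ref.~\cite{Yu}, we say that $\QQq$ has melted when $L$ is bounded along the symmetric configurations. For $h<h_c$ this is so by Eq.~(\ref{dx}). For $h\ge h_c$, write $F_+=\max(F,0)$ and define
\begin{equation}\label{R}
\mathcal R(r)=\frac{\sigma(r)^2}{\sigma_w^2}\left[1-F_+(r)^2\right],\qquad
\Delta(h,\lambda)=\max_{r_w\le r<r_h}\mathcal R(r)-1 .
\end{equation}
On $[r_w,r_b]$ we have $F<\frac12$ by Eq.~(\ref{abound}), so $\mathcal R>0$. From $r_b$ onward $\mathcal R$ has negative slope until it becomes negative, and it then stays negative. The maximum is therefore attained in $[r_w,r_b]$, and not at $r_b$ if $h>h_c$. In particular $\Delta$ is continuous.

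We now show that for $h\ge h_c$
\begin{equation}\label{criterion}
\QQq\ \text{has melted}\iff\Delta(h,\lambda)<0 .
\end{equation}

Suppose first that $\Delta<0$. Then $F>0$ on $[r_w,r_b]$, because $\sigma\ge\sigma_w$ there. By the sign rules above, $F>0$ everywhere. So every merged configuration is symmetric and has $L=2\ell(r_v,P)$.

Choose a small $\xi>0$. For $r_v\le r_w-\xi$, the length is bounded by Eq.~(\ref{dx}). For $r_v\ge r_w-\xi$, the ratio $P/\sigma_w$ is at most a constant smaller than 1, by $\Delta<0$ and continuity. The integrand of Eq.~(\ref{ell}) is then bounded near $r_w$ and $r_b$, and Eq.~(\ref{dx}) bounds the rest. The small-$L$ configurations were bounded in Sec.~\ref{sec:setup}. Hence the baryon has melted.

Suppose next that $\Delta\ge0$. There are three cases.
\begin{enumerate}
\item $F(r_w)<0$. The quantity $P^2$ of Eq.~(\ref{sym}) exceeds $\sigma_w^2$ at $r_*$ and is below it at $r_w$. As $r_v$ approaches the first crossing, the turning points of the M-shaped string approach the wall.
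\item $F(r_w)=0$. Then $F>0$ in front of the wall, and $P\to\sigma_w$ as $r_v\to r_w$.
\item $F(r_w)>0$. Let $r_\infty\in(r_w,r_b)$ be the first point where $\mathcal R=1$. For $r_w<r_v<r_\infty$ we have $F>0$ and $P<\sigma_w$, so both strings cross the wall. Moreover $P\to\sigma_w$ as $r_v\to r_\infty$.
\end{enumerate}
In each case $L\to\infty$, because $\sigma^2-\sigma_w^2$ has a double zero at the wall. This proves Eq.~(\ref{criterion}).

We turn to the shape of the melted region. At fixed $\lambda$, the position $y_w$ of the wall decreases with $h$. For fixed $y>y_w$,
\begin{equation}\label{mono}
\partial_h\ln\frac{\sigma(y)}{\sigma_w}=y-y_w>0 .
\end{equation}
There $v>1$, so $F_+$ does not increase with $h$, by (d). Hence $\Delta$ is strictly increasing in $h$. At $h=h_c$ we have $r_w=r_b$ and $\Delta=-F(r_w)^2<0$. For large $h$, $F(r_w)<0$ and so $\Delta>0$. Thus $\Delta$ has exactly one zero $h_m(\lambda)$, and
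\begin{equation}\label{order}
h_m(\lambda)>h_c(\lambda)\qquad\text{for all }0\le\lambda\le2 .
\end{equation}
Inserting $h_m(\lambda)$ in Eq.~(\ref{Tmu}) gives the melting line. It lies strictly inside the $\QQb$ line, including at both axes.

At $h=h_m$ we must have $F(r_w)>0$. Otherwise, by (b) or by continuity, $F$ would be negative just behind the wall and $\Delta$ would be positive. So the M-shaped string disappears strictly before melting, and case 3 holds on an interval of $h$ above $h_m$. At the melting point the maximum of $\mathcal R$ is attained at some $r_m\in(r_w,r_b)$. The three unknowns $r_w$, $r_m$ and $h_m$ obey
\begin{equation}\label{tangent}
\delta(r_w)=0,\qquad \mathcal R(r_m)=1,\qquad \mathcal R'(r_m)=0 .
\end{equation}

The meaning of the criterion is simple. Strings that cross the wall have $P<\sigma_w$. However long they are, they pull the vertex back with a force of at least $2gw\sqrt{1-\sigma_w^2/\sigma^2}$. The baryon melts when this residual force can no longer balance $2gwF$ at any depth.

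The configurations behind the wall include locally stable ones. Let $h>h_m$ and $F(r_w)>0$, and choose $r_1\in(r_w,r_b)$ with $\mathcal R(r_1)>1$. For given $L$ and $r_v\in[r_w,r_1]$, there is a unique $P<\sigma_w$ with $2\ell(r_v,P)=L$. By Eq.~(\ref{HJ}), this symmetric curve minimizes $N$ among all curves through the depth $r_v$ that stay in the region $\sigma\ge\sigma_w$. Its energy has derivative $2gw(\sin\theta-F)$ with respect to $r_v$.

At $r_1$ this derivative is positive for every $L$, since $\sin\theta>\sqrt{1-\sigma_w^2/\sigma^2}>F$. At $r_w$ it is negative for large $L$, since $\sin\theta\to0$. So for every large $L$ the energy has a local minimum with $r_w<r_v<r_1$. The light quark is bound there, because $0<2F-b=a<1$.

\subsection{The screening distance}

For $h<h_m$, let $L_d$ be the supremum of $L$ over merged configurations. It is defined as long as $r_q$ exists. For $h<h_c$, let $L_d^{\QQb}$ be the supremum of $L_{\QQb}$.

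\emph{Comparison with $\QQb$.} Let $h<h_c$. A merged configuration has $F>0$, so its strings end before the turning point $r_0$ of the $\QQb$ string with the same $P$. Thus $L=2\ell(r_v,P)<2\ell(r_0,P)$, and
\begin{equation}
L_d\le L_d^{\QQb}.
\end{equation}
For $T>0$ the inequality is strict. In that case $F\to\infty$ at the horizon, the allowed set of $r_v$ is compact, and the supremum $L_d$ is attained.

\emph{Dependence on the medium.} Let $\frac95\le h<h_m$, and keep $\lambda$ and $y_v$ fixed. By (d), $F(y_v)$ decreases with $h$. So does the position $y_q$, by (d) with $\beta=0$. An allowed $y_v$ therefore remains allowed as $h$ grows. For $y<y_v$ the ratio
\[
\frac{\sigma(y)}{P}\propto\frac{e^{-h(y_v-y)}}{\sqrt{1-F(y_v)^2}}
\]
decreases with $h$, and so $L/r_h$ increases. Hence $L_d$ decreases strictly as $T$ and $\mu$ are raised in proportion.

\emph{Critical behavior of $\QQq$.} Let $h\to h_m$ from below. The maximum points of $\mathcal R$ stay away from $r_w$, and near them $\partial_h\mathcal R$ is bounded above. It is also bounded below by a positive constant, by Eq.~(\ref{mono}) and (d). So $|\Delta|/(h_m-h)$ lies between two positive constants.

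Put $\eta=1-P^2/\sigma_w^2$. Near the wall,
\[
\sigma^2-P^2=\sigma_w^2\,\eta+\sigma_w\sigma''(r_w)(r-r_w)^2\left[1+O(r-r_w)\right].
\]
A string that crosses this region gains the horizontal distance $M^{-1}\ln(1/\eta)+O(1)$, where $M^2=f\sigma''/\sigma$ at the wall. All other contributions are uniformly bounded, as in the proof of Eq.~(\ref{criterion}). The smallest value of $\eta$ behind the wall is $|\Delta|$. Therefore
\begin{equation}\label{loglaw}
L_d=\frac2M\ln\frac1{h_m-h}+O(1),\qquad
M^2=\left.\frac{4f}{r^2}\big(v-\dot\phi\big)\right|_{r=r_w,\;h=h_m}>0 .
\end{equation}

\emph{Critical behavior of $\QQb$.} Let $\epsilon=h_c-h\to0^+$, $u=y-y_c$ and $H_2=\partial_y^2H(y_c)>0$. Then $-\partial_y\ln\sigma=\epsilon+\frac12H_2u^2[1+O(u)]$. For a turning point $u_0$ in a small fixed neighborhood of zero, the contribution of this neighborhood to $L_{\QQb}$ is
\[
\frac{r_h}{\sqrt{2y_cf(y_c)}}\int^{u_0}\frac{du}{\sqrt{\epsilon(u_0-u)+\frac16H_2(u_0^3-u^3)}} .
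\]
The relative error tends to zero with the size of the neighborhood. All other contributions, and all other turning points, give bounded lengths by Eqs.~(\ref{ell}) and (\ref{dx}). Rescaling $u$ by $\sqrt{6\epsilon/H_2}$, we find
\begin{equation}\label{powerlaw}
\begin{gathered}
L_d^{\QQb}\sim\frac{r_h\,I}{\sqrt{2y_cf(y_c)}}\left[\frac{6}{H_2(h_c-h)}\right]^{1/4},\\
I=\max_{z\in\mathbb R}\int_0^\infty\frac{d\tau}{\sqrt{\tau(\tau^2-3z\tau+3z^2+1)}} .
\end{gathered}
\end{equation}
The constant $I$ is finite, since the integral is continuous in $z$ and vanishes as $|z|\to\infty$.

The two laws differ because the mechanisms differ. The meson melts when the wall vanishes. The baryon melts when its vertex escapes over the barrier behind a wall that is still present.

\subsection{Critical temperature and chemical potential}

Table~\ref{tab} gives the two ends of the melting line for the standard $g$, $n$ and $k$. The entries are rounded hand evaluations of Eq.~(\ref{R}) and are not used in any proof. The fifth and sixth columns allow a direct check, since they coincide when $\mathcal R=1$.

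\begin{table}[h]
\caption{\label{tab}Ends of the melting line. Columns five and six are evaluated at the rounded $h_m$ and $y_m$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $h_m$ & $y_w$ & $y_m$ & $\ln(\sigma/\sigma_w)$ & $-\frac12\ln(1-F^2)$ & $h_c$\\
\hline
$\mu=0$ & 2.80 & 0.446 & 0.58 & 0.0183 & 0.0184 & $3\sqrt3/2$\\
$T=0$ & 3.62 & 0.397 & 0.50 & 0.0092 & 0.0088 & 3.496\\
\end{tabular}
\end{ruledtabular}
\end{table}

Independently of $s$, we get $T_m/T_c\approx0.963$ at $\mu=0$ and $\mu_m/\mu_c\approx0.983$ at $T=0$. With $s=0.45\ \mathrm{GeV}^2$~\cite{AndreevQQq}, this means $T_m\approx0.128$ GeV and $\mu_m\approx0.499$ GeV. The latter is close to the value $0.498$ GeV found numerically at $T=1$ MeV in Ref.~\cite{Yu}. (That paper lists $s=0.42\ \mathrm{GeV}^2$, which would give $0.48$ GeV.)

The line $h=h_m$ concerns the symmetric configurations, and the smooth merged ones cannot outlast them, since $F>0$ for $h\le h_m$. The three-string off-center configuration of Ref.~\cite{AndreevQQq} is a separate case. It requires a zero of $1+b$ below $r_q$, and it then rides on the $\QQb$ string up to $h=h_c$. For $k=-\frac14e^{1/4}$ such a zero is present in the medium. Indeed $|b(0)|<1$, while at $v=\frac1{12}$ Eqs.~(\ref{flow}) and (\ref{Ybound}) give $|b|=\sqrt f\,(1+\frac32\phi)>1$. The conclusion that $\QQq$ melts before $\QQb$ does not apply to that state.

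\section{Summary and Conclusions}\label{sec:summary}

We have reduced the melting of $\QQq$ in the effective string model to the explicit condition $\Delta(h,\lambda)=0$. For all parameters in the range (\ref{range}), this condition has one solution on every ray of the $T-\mu$ plane, and the solution lies strictly inside the $\QQb$ line. Melting takes place after the vertex has crossed the dynamic wall. The screening distance diverges logarithmically there, while that of $\QQb$ diverges with exponent $1/4$ at its own line.

At lower temperature and density, the M-shaped string should be replaced by a smooth string with an off-center vertex. The large-distance $\QQq$ potential is then the $\QQb$ potential shifted by a constant.

These results concern classical static strings in a fixed background. Our definition of melting asks whether connected solutions exist at all separations, and does not compare their free energy with that of strings ending on the horizon. The arguments leading to Eqs.~(\ref{identity}) and (\ref{criterion}) use only the shape of the tension and the signs and slopes of the forces. They can be carried over to other backgrounds once these properties are checked.

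\begin{thebibliography}{99}

\bibitem{Yamamoto}
A.~Yamamoto, H.~Suganuma and H.~Iida, Phys. Rev. D \textbf{78}, 014513 (2008), arXiv:0806.3554.

\bibitem{Maldacena}
J.~M.~Maldacena, Phys. Rev. Lett. \textbf{80}, 4859 (1998), arXiv:hep-th/9803002.

\bibitem{Rey}
S.~J.~Rey, S.~Theisen and J.~T.~Yee, Nucl. Phys. B \textbf{527}, 171 (1998), arXiv:hep-th/9803135.

\bibitem{Witten}
E.~Witten, JHEP \textbf{07}, 006 (1998), arXiv:hep-th/9805112.

\bibitem{Kinar}
Y.~Kinar, E.~Schreiber and J.~Sonnenschein, Nucl. Phys. B \textbf{566}, 103 (2000), arXiv:hep-th/9811192.

\bibitem{AZ1}
O.~Andreev and V.~I.~Zakharov, Phys. Rev. D \textbf{74}, 025023 (2006), arXiv:hep-ph/0604204.

\bibitem{AZ2}
O.~Andreev and V.~I.~Zakharov, JHEP \textbf{04}, 100 (2007), arXiv:hep-ph/0611304.

\bibitem{Colangelo}
P.~Colangelo, F.~Giannuzzi and S.~Nicotri, Phys. Rev. D \textbf{83}, 035015 (2011), arXiv:1008.3116.

\bibitem{AndreevMedium}
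O.~Andreev, Phys. Rev. D \textbf{101}, 106003 (2020), arXiv:2003.09880.

\bibitem{AndreevQQq}
O.~Andreev, JHEP \textbf{05}, 173 (2021), arXiv:2007.15466.

\bibitem{Chen}
X.~Chen, B.~Yu, P.-C.~Chu and X.-H.~Li, Chin. Phys. C \textbf{46}, 073102 (2022), arXiv:2112.06234.

\bibitem{Yu}
B.~Yu, X.~Guo, X.~Chen and X.-H.~Li, ``Potential and string breaking of doubly heavy baryon at finite temperature and chemical potential,'' arXiv:2305.19091.

\bibitem{Liu1}
X.~Liu, J.-J.~Jiang, X.~Chen, M.~Fujita and A.~Watanabe, ``Moving doubly heavy baryon in a strongly coupled plasma from holography,'' arXiv:2310.08146.

\bibitem{Liu2}
X.~Liu, S.~Lin and X.~Chen, ``The interaction of moving $\QQb$ and $\QQq$ in the thermal plasma,'' arXiv:2409.02791.

\end{thebibliography}
\end{document}
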